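\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mi}{\mathrm{min}}
\newcommand{\ma}{\mathrm{max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf A single-scale proof of localization\\
for quantum graphs with random edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Laplacian on the $\ZZ^d$-lattice with independent
random edge lengths and a $\delta$-coupling at the vertices. We give a short
proof of the theorem of Klopp and Pankrashkin on Anderson localization near
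the spectral edges of this operator. The proof rests on diagonal dominance and
on an elementary inequality for quotients of quadratic polynomials. It needs
no multiscale analysis, no Wegner estimate and no Lifshitz tails. It gives
localization at the bottom of the spectrum for every non-zero coupling
constant and every bounded density of the lengths.
\end{abstract}

\section{Introduction}

A weakly populated part of the spectrum of a random operator is expected to
consist of eigenvalues with exponentially decaying eigenfunctions. In more
than one dimension, this form of Anderson localization \cite{An} is usually
proved by the multiscale analysis \cite{FS,FMSS,DK} or by the fractional
moment method \cite{AM,ASFH}. Near a spectral edge both methods normally start
from a Lifshitz tail bound. Both also need some control of resonances: a
Wegner estimate for the first, an a priori bound on the moments for the
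second.

For quantum graphs the random parameter can be a potential, a vertex coupling
or the metric itself. Random potentials on lattices were treated in
\cite{EHS,Sch} and random couplings in \cite{KP1}; see \cite{MS} for recent
results on such lattices. Random lengths were studied on trees in
\cite{ASW,HP}, and their integrated density of states in \cite{LPPV}.
Localization for the $\ZZ^d$-lattice with random lengths is due to Klopp and
Pankrashkin \cite{KP}. They reduce the problem to an energy-dependent
difference operator, prove a Wegner estimate, obtain an initial scale estimate
from the Lifshitz tail analysis of \cite{KN}, and then appeal to a multiscale
analysis adapted to metric graphs. At negative energies the dependence on the
lengths is not monotone. There their Wegner estimate needs a separate
argument, which is limited to small or large couplings. We know of no other
proof of their theorem.

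In this note we keep the reduction and replace all the other steps. At a
spectral edge every row of the reduced operator is diagonally dominant. The
margin of dominance at a vertex is below $\eta$ only if \emph{all} $2d$ edges
at that vertex have nearly extremal length, which has probability
$O(\eta^{2d})$. A cube of side $\eta^{-5/4}$ therefore typically contains no
such vertex, and the maximum principle makes the Green function decay across
it. The exceptional configurations need no analysis. After a change of
variable, the Green function is a quotient of two quadratic polynomials in
each length, so a rare local event carries only a small fraction of its
fractional moment. That fraction is absorbed in the left-hand side of the
estimate. Finally, we pass from one energy to all energies by counting zeros
with Jensen's formula. The sign of the energy plays no role.

Several ingredients come from earlier work. The inequality for rational
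functions (lemma~\ref{lem-rare}) is a form of the decoupling lemma of Aizenman
and Molchanov \cite{AM}. The closest work in method is that of Elgart, Shamis
and Sodin \cite{ESS}. They use such an inequality for non-monotone models at
large disorder, and they already obtain the a priori bound together with the
decay from a maximum principle; see also \cite{TV}. Our step is to use it at a
spectral edge to discard rare events. It is known that thin tails of the
single-site law can replace Lifshitz tails \cite{KSS,EHS}. Here they need not
be assumed, since the $2d$ edges at a vertex produce them. The deduction of
localization from a two-cube estimate follows \cite{FMSS,DK}. Other ways to
get such an estimate from fixed-energy bounds are given in \cite{ETV,ESS,Ch},
and bounding the complexity of bad sets through Cramer's rule is familiar from
\cite{BG}. Apart from the definition and the ergodicity of the model, the only
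result on quantum graphs that we quote is the expansion in generalized
eigenfunctions \cite{LSS}, which is deterministic.

\section{The lattice with random edge lengths}

Let $d\ge1$ and let $\cE$ be the set of nearest-neighbour edges of $\ZZ^d$,
each directed from a vertex $\iota e$ to a vertex $\tau e$ along a positive
coordinate direction. We write $e\sim v$ if $v$ is an endpoint of $e$, and
$e=\{u,v\}$ when the direction does not matter. The norm $|v|$ on $\ZZ^d$ is
the maximum norm.

The lengths $l_e$, $e\in\cE$, are independent and identically distributed.
We assume that their law has a \emph{bounded} density with support
$[l_\mi,l_\ma]$, where $0<l_\mi<l_\ma<\infty$. Fix $\alpha\in\RR$. The
operator $H=H^\omega(\alpha)$ acts in $\bigoplus_e L^2[0,l_e]$ by
$(f_e)\mapsto(-f_e'')$. Its domain consists of those
$f\in\bigoplus_e H^2[0,l_e]$ which are continuous at each vertex $v$, with
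value $f(v)$, and satisfy
\begin{equation}\label{eq-bc}
f'(v):=\sum_{\iota e=v}f_e'(0)-\sum_{\tau e=v}f_e'(l_e)=\alpha f(v).
\end{equation}
It is the self-adjoint operator \cite{Ku} of the closed semibounded form
\[
h(g,f)=\sum_e\int_0^{l_e}\overline{g_e'}\,f_e'
+\alpha\sum_v\overline{g(v)}f(v).
\]
The form domain $\cH^1$ consists of the continuous functions in
$\bigoplus_e H^1[0,l_e]$, and $\sum_v|f(v)|^2\le C\|f\|^2_{\cH^1}$. By
ergodicity \cite{PF}, the spectrum of $H$ is almost surely equal to a
non-random set $\Sigma=\Sigma(\alpha)$. A \emph{spectral edge} is a boundary
point of $\Sigma$. As in \cite{KP}, we exclude the closed set
\[
\Delta:=\bigcup_{n\ge0}
\Big[\frac{\pi^2n^2}{l_\ma^2},\frac{\pi^2n^2}{l_\mi^2}\Big],
\]
which is made of the point $0$ and all possible Dirichlet eigenvalues of an
edge.

\begin{theorem}\label{th1}
Let $E_0\notin\Delta$ be a spectral edge. There are $\varepsilon,c>0$ such
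that, almost surely, the spectrum of $H$ in
$[E_0-\varepsilon,E_0+\varepsilon]$ is pure point, and every eigenfunction $f$
with eigenvalue in this interval satisfies
$\max|f_e|\le C_f\,\ee^{-c|\iota e|}$ for all $e\in\cE$. In particular, the
eigenvalues are dense in $\Sigma\cap(E_0-\varepsilon,E_0+\varepsilon)$.
\end{theorem}

\begin{theorem}\label{th2}
For every $\alpha\ne0$ one has $\inf\Sigma\notin\Delta$. Hence the conclusion
of theorem~\ref{th1} holds at the bottom of the spectrum.
\end{theorem}

\begin{rem}
Theorem~\ref{th1} with $E_0>0$ gives part (a) of \cite[Theorem~1]{KP}.
Theorem~\ref{th2} gives part (b), and also Theorem~2 of that paper. In
\cite{KP} the density is Lipschitz continuous, the only negative edge
considered is $\inf\Sigma$, and a negative $\alpha$ must lie in
$(-\infty,-a)\cup(-1/a,0)$ for some $a>1$. None of this is needed here.

Our $\varepsilon$ depends on $\alpha$. The statement of part (b) in \cite{KP}
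names $\varepsilon$ before $\alpha$, but the interval is chosen after $\alpha$
in the proof there too, and we read the statement in that sense.
\end{rem}

\section{The vertex equation and two finite-volume estimates}

For $E=k^2\in\CC\setminus\Delta$ and $l\in[l_\mi,l_\ma]$ put
\[
a(l,E):=\frac{\alpha}{2d}+k\cot kl,\qquad b(l,E):=\frac{k}{\sin kl}\ne0 .
\]
These functions are even in $k$. They are therefore holomorphic in $E$, and
real for real $E$. We write $a_e,b_e$ for their values at $l=l_e$, and define
\[
A(E)\varphi(v):=\sum_{e=\{v,u\}}\big(a_e\varphi(v)-b_e\varphi(u)\big),
\qquad \varphi:\ZZ^d\to\CC .
\]
The following reduction is classical \cite{vB,Ex}. The only solution of
$-f_e''=Ef_e$ with vertex values $\varphi$ is
\begin{equation}\label{eq-ext}
f_e(\xi)=\varphi(\iota e)\frac{\sin k(l_e-\xi)}{\sin kl_e}
+\varphi(\tau e)\frac{\sin k\xi}{\sin kl_e},
\end{equation}
and it satisfies $\alpha f(v)-f'(v)=A(E)\varphi(v)$. Thus \eqref{eq-bc} is
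equivalent to $A(E)\varphi=0$. All we need to know about $\Sigma$ is the
following.

\begin{lemma}\label{lem-spec}
Let $E\in\RR\setminus\Delta$. If $|a(l,E)|\le|b(l,E)|$ for some
$l\in[l_\mi,l_\ma]$, then $E\in\Sigma$.
\end{lemma}

\begin{proof}
Write $a(l,E)=b(l,E)\cos p$ with $p$ real. If all lengths were equal to $l$,
the wave $\psi(v)=\ee^{ip(v_1+\dots+v_d)}$ would solve $A(E)\psi=0$. Almost
surely, for each $n$ there is a cube of side $n$ such that all edges touching
it have length within $1/n$ of $l$. The restrictions $\varphi_n$ of $\psi$ to
these cubes satisfy $\|A(E)\varphi_n\|/\|\varphi_n\|\to0$ in $\ell^2(\ZZ^d)$.
Let $f_n$ be the extension \eqref{eq-ext} of $\varphi_n$. Integration by parts
gives
\[
h(g,f_n)-E\langle g,f_n\rangle=\sum_v\overline{g(v)}\,A(E)\varphi_n(v),
\qquad g\in\cH^1 .
\]
If $E$ were not in the spectrum, $H-E$ would be an isomorphism of $\cH^1$ onto
its dual. Then
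$\|\varphi_n\|\le C\|f_n\|_{\cH^1}\le C'\|A(E)\varphi_n\|$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{th2}]
One has $a-b=\alpha/(2d)-k\tan(kl/2)$. On $(-\infty,\pi^2/l_\ma^2)$ the
function $E\mapsto k\tan(kl_\ma/2)$ is continuous, has the sign of $E$ and
takes all real values. So $a(l_\ma,E_*)=b(l_\ma,E_*)$ for some
$E_*<\pi^2/l_\ma^2$ of the same sign as $\alpha$, and $E_*\in\Sigma$ by
lemma~\ref{lem-spec}. If $\alpha<0$, then $\inf\Sigma<0$. If $\alpha>0$, then
$h(f,f)\ge c\|f\|^2$ with $c>0$, so $0<\inf\Sigma<\pi^2/l_\ma^2$.
\end{proof}

From now on $E_0\notin\Delta$ is a fixed spectral edge. Choose
$\varepsilon_0>0$ so that the disc $U:=\{E\in\CC:|E-E_0|\le5\varepsilon_0\}$
does not meet $\Delta$. On $[l_\mi,l_\ma]\times U$ the functions $a,b$ are
bounded and Lipschitz in $E$. Put $B:=2d\max|b|$.

For a finite set $\Lambda\subset\ZZ^d$, let $A_\Lambda(E)$ be the submatrix of
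$A(E)$ with indices in $\Lambda$. It depends only on the edges touching
$\Lambda$. If it is invertible, $G_\Lambda(x,y;E)$ denotes the entries of the
inverse, extended by zero when $x$ or $y$ is outside $\Lambda$. Throughout,
$s:=1/16$.

\begin{theorem}[The fractional moment estimate]\label{th-fm}
There are $\varepsilon\in(0,\varepsilon_0]$ and $\mu,C>0$ with the following
property. For every $E\in I:=[E_0-\varepsilon,E_0+\varepsilon]$ and every
finite $\Lambda$, the matrix $A_\Lambda(E)$ is almost surely invertible and
\[
\EE\,|G_\Lambda(x,y;E)|^s\le C\ee^{-\mu|x-y|},\qquad x,y\in\Lambda .
\]
\end{theorem}

Given $\gamma>0$, we call the cube
$\Lambda=\Lambda_n(x):=\{u:|u-x|\le n\}$ \emph{regular} at $E\in I$ if
$A_\Lambda(E)$ is invertible and
\[
\sum_{|u-x|=n}G_\Lambda(x,u;E)^2<\ee^{-2\gamma n}.
\]
Otherwise we call it \emph{singular} at $E$.

\begin{theorem}[The two-cube estimate]\label{th-two}
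There are $\gamma,C>0$ such that, for $n\ge1$ and $|x-y|\ge2n+2$,
\[
\PP\big\{\exists E\in I:\ \Lambda_n(x)\text{ and }\Lambda_n(y)
\text{ are both singular at }E\big\}\le C\ee^{-\gamma n}.
\]
\end{theorem}

These estimates are proved in the next two sections. To deduce
theorem~\ref{th1} we use the eigenfunction expansion of Lenz, Schubert and
Stollmann \cite[Theorem~4.1 and Lemma~2.3]{LSS}, with a weight comparable to
$(1+|\iota e|)^d$. For our graph it reads as follows.
\begin{quote}
\emph{Fix any lengths in $[l_\mi,l_\ma]$, and let $\nu$ be a measure with the
same null sets as the spectral resolution of $H$. For $\nu$-almost every $E$
there is a continuous $f\ne0$ which solves $-f_e''=Ef_e$ on each edge and
satisfies \eqref{eq-bc} and
$\sum_e(1+|\iota e|)^{-2d}\|f_e\|^2_{L^2}<\infty$.}
\end{quote}

\begin{proof}[Proof of theorem \ref{th1}]
Apply theorem~\ref{th-two} with $n=\lfloor|x-y|/3\rfloor$, where $|x-y|\ge6$.
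The bounds are summable over $x$. By the Borel--Cantelli lemma, the following
holds almost surely: for each $y$ and all but finitely many $x$, there is no
$E\in I$ at which both $\Lambda_n(x)$ and $\Lambda_n(y)$ are singular. Fix
such a configuration.

Let $E\in I$ and let $f$ be as in the quoted statement. Its vertex values
$\varphi$ satisfy $A(E)\varphi=0$, and $\varphi\ne0$ by \eqref{eq-ext}. Since
$f_e$ solves $-f_e''=Ef_e$, one has $\max|f_e|\le C\|f_e\|_{L^2}$, and so
$|\varphi(v)|\le C_f(1+|v|)^d$. If $\Lambda=\Lambda_n(z)$ is regular at $E$,
then
\begin{equation}\label{eq-poisson}
|\varphi(z)|=\Big|\sum_{\substack{e=\{u,v\}\\ u\in\Lambda,\ v\notin\Lambda}}
G_\Lambda(z,u;E)\,b_e\,\varphi(v)\Big|
\le BC_f(2n+1)^d(|z|+n+2)^d\,\ee^{-\gamma n}.
\end{equation}
Choose $y$ with $\varphi(y)\ne0$. By \eqref{eq-poisson}, the cube
$\Lambda_n(y)$ is singular at $E$ for all large $n$. Hence, for large $|x|$
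and $n=\lfloor|x-y|/3\rfloor$, the cube $\Lambda_n(x)$ is regular at $E$. Now
\eqref{eq-poisson} gives $|\varphi(x)|\le C_f'\,\ee^{-\gamma|x|/4}$. By
\eqref{eq-ext}, $f$ decays at the same rate and is an eigenfunction of $H$.

Thus $\nu$-almost every $E\in I$ is an eigenvalue. There are only countably
many eigenvalues, so the spectrum in $I$ is pure point. The decay estimate
applies to every eigenfunction with eigenvalue in $I$, since eigenfunctions
satisfy the quoted growth condition.
\end{proof}

\section{Proof of theorem \ref{th-fm} (fractional moment estimate)}

In this section $E$ is real and $|E-E_0|\le\varepsilon_0$. We begin with two
elementary lemmas. Define the \emph{margin} at a vertex $v$ by
\[
m_v(E):=\Big|\sum_{e\sim v}a_e\Big|-\sum_{e\sim v}|b_e| .
\]

\begin{lemma}\label{lem-max}
Let $\eta>0$, $\theta:=B/(B+\eta)$ and $G:=G_\Lambda(\cdot,\cdot;E)$.

\textup{(a)} If $m_v(E)\ge\eta$ for all $v\in\Lambda$, then
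$|\det A_\Lambda(E)|\ge\eta^{|\Lambda|}$ and $|G(x,y)|\le1/\eta$.

\textup{(b)} Let $r\ge1$ be an integer. If $A_\Lambda(E)$ is invertible and
$m_v(E)\ge\eta$ whenever $|v-x|<r$, then
\[
|G(x,y)|\le\theta^r\max_{|u-x|\le r}|G(u,y)|
+\frac r\eta\,\one_{\{|x-y|<r\}} .
\]
\end{lemma}

\begin{proof}
In case (a), Gershgorin's theorem shows that all eigenvalues of the symmetric
matrix $A_\Lambda(E)$ have modulus at least $\eta$. In case (b), for
$v\in\Lambda$ with $|v-x|<r$, row $v$ of the identity $A_\Lambda G=1$ gives
\[
|G(v,y)|\le\theta\max_{|u-v|\le1}|G(u,y)|+\delta_{vy}/\eta .
\]
For $v\notin\Lambda$ this is trivial. Iterate $r$ times, starting at $x$.
\end{proof}

\begin{lemma}\label{lem-rare}
Let $t$ be a real random variable such that $|t|$ and the density of $t$ are
bounded by $M$. Let $R=P/Q$, where $P$ and $Q\not\equiv0$ are polynomials of
degree at most two. Then, for every event $S$,
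\[
\EE\big[|R(t)|^s\one_S\big]\le C_M\,\PP(S)^{3/4}\,\EE|R(t)|^s<\infty,
\]
where $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
For $z\in\CC$ put $q_z:=|t-z|/(1+|z|)$. Then $q_z\le1+M$, and
$\EE\,q_z^{-1/2}$ is bounded uniformly in $z$. Indeed, $q_z\ge1/2$ if
$|z|\ge2M+1$, while for the other $z$ one uses the bound on the density and
the local integrability of $|t-\Re z|^{-1/2}$.

We may assume $P\not\equiv0$. Factoring $P$ and $Q$, write $|R(t)|=\kappa X$.
Here $\kappa>0$ is a constant and $X$ is a quotient of two products, each of
at most two factors $q_z$. The Cauchy--Schwarz inequality gives
$\EE X^{\pm1/4}\le C$, with $C$ depending only on $M$. As $4s=1/4$, the
H\"older and Jensen inequalities yield
\[
\EE[X^s\one_S]\le C^{1/4}\,\PP(S)^{3/4},\qquad
\EE X^s\ge\big(\EE X^{-1/4}\big)^{-1/4}\ge C^{-1/4}. \qedhere
\]
\end{proof}

\paragraph{A change of variable.}
The quantity $t=t(l,E):=k^{-1}\tan(kl/2)$ is real, and
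\begin{equation}\label{eq-t}
a-b=\frac\alpha{2d}-Et,\qquad a+b=\frac\alpha{2d}+\frac1t,\qquad
\frac{\partial t}{\partial l}=\frac1{2\cos^2(kl/2)}>0 .
\end{equation}
By compactness, $|t|$ and $\partial t/\partial l$ lie between two positive
constants. So the variables $t_e:=t(l_e,E)$ satisfy the hypothesis of
lemma~\ref{lem-rare}, with $M$ independent of $E$.

An edge $e=\{u,v\}$ contributes $(a_e-b_e)\Pi_++(a_e+b_e)\Pi_-$ to $A(E)$,
where $\Pi_\pm$ is the orthogonal projection onto the vector
$\delta_u\pm\delta_v$. A minor of a matrix is an affine function of the
coefficient of a rank-one perturbation. By \eqref{eq-t}, each minor of
$A_\Lambda(E)$, as a function of $l_e$, is therefore a linear combination of
$t_e^{-1}$, $1$ and $t_e$. By Cramer's rule,
\begin{equation}\label{eq-rat}
G_\Lambda(x,y;E)\ \text{is a quotient of polynomials of degree at most two in
each } t_e .
\end{equation}

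\paragraph{Critical edges.}
The point $E_0$ is a limit of real energies outside $\Sigma\cup\Delta$, so
lemma~\ref{lem-spec} gives
\[
w(l):=|a(l,E_0)|-|b(l,E_0)|\ge0\qquad\text{for all } l\in[l_\mi,l_\ma].
\]
In particular $a(\cdot,E_0)$ does not vanish and has constant sign. Hence
$m_v(E_0)=\sum_{e\sim v}w(l_e)$.

Let $\eta>0$ be a small number, to be fixed below. Call an edge $e$
\emph{critical} if $w(l_e)<2\eta$. One has $w=\min(|a-b|,|a+b|)$ at $E_0$.
Since $E_0\ne0$, \eqref{eq-t} shows that both $a_e-b_e$ and $a_e+b_e$ have
bounded densities there. Consequently
\begin{equation}\label{eq-crit}
\PP\{e\text{ is critical}\}\le C\eta .
\end{equation}
The margins are Lipschitz in $E$ with a non-random constant $K>0$. Put
$\varepsilon:=\min(\varepsilon_0,\eta/K)$ and fix $E\in I$. Then
\begin{equation}\label{eq-margin}
m_v(E)\ge\eta\quad\text{unless all $2d$ edges at $v$ are critical.}
\end{equation}

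The determinant of $A_\Lambda(E)$ is a Laurent polynomial in the independent
variables $t_e$, which have densities. By lemma~\ref{lem-max}(a) it is
non-zero when no edge touching $\Lambda$ is critical, and for small $\eta$
such configurations exist by \eqref{eq-crit}. So $A_\Lambda(E)$ is almost
surely invertible.

\paragraph{Discarding the critical configurations.}
Fix $\Lambda$ and $y\in\Lambda$, and put $g_x:=|G_\Lambda(x,y;E)|^s$. Let
$\chi_e$ be the indicator of the event that $e$ is critical, and let $\EE_e$
denote integration over $l_e$ alone. By \eqref{eq-rat}, \eqref{eq-crit} and
lemma~\ref{lem-rare}, almost surely
\begin{equation}\label{eq-key}
\EE_e[g_x\chi_e]\le C_1\eta^{3/4}\,\EE_e\,g_x<\infty .
\end{equation}
The constant $C_1$ does not depend on $\eta$, $E$, $\Lambda$, $x$, $y$ or $e$.
We now set $r:=\lceil\eta^{-5/4}\rceil$ and $\theta:=B/(B+\eta)$, and take
$\eta$ so small that
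\begin{equation}\label{eq-choice}
C_1\eta^{3/4}\le\tfrac12,\qquad
(2r)^d\big(C_1\eta^{3/4}\big)^{2d}\le\tfrac12,\qquad
2(2r+1)^d\theta^{rs}\le\tfrac14 .
\end{equation}
This is possible because the second quantity is $O(\eta^{d/4})$, while
$\theta^{rs}\le\exp(-c\eta^{-1/4})$ for some $c>0$.

First, $\EE g_x$ is finite. Indeed, \eqref{eq-key} and \eqref{eq-choice} give
$\EE_e\,g_x\le2\,\EE_e[g_x(1-\chi_e)]$. Apply this in turn to each of the $J$
edges touching $\Lambda$. By \eqref{eq-margin} and lemma~\ref{lem-max}(a),
\[
\EE g_x\le2^J\,\EE\Big[g_x\prod_e(1-\chi_e)\Big]\le2^J\eta^{-s}.
\]

Next, let $S$ be the event that some vertex $v$ with $|v-x|<r$ has only
critical edges. Applying \eqref{eq-key} in turn to the $2d$ edges at $v$, we
obtain
\[
\EE[g_x\one_S]\le\sum_{|v-x|<r}\EE\Big[g_x\prod_{e\sim v}\chi_e\Big]
\le(2r)^d\big(C_1\eta^{3/4}\big)^{2d}\,\EE g_x\le\tfrac12\,\EE g_x .
\]
Hence $\EE g_x\le2\,\EE[g_x\one_{S^c}]$. Outside $S$, lemma~\ref{lem-max}(b)
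applies by \eqref{eq-margin}. Raising its conclusion to the power $s$ and
using \eqref{eq-choice}, we find
\begin{align*}
\EE g_x&\le2\theta^{rs}\sum_{|u-x|\le r}\EE g_u
+2(r/\eta)^s\,\one_{\{|x-y|<r\}}\\
&\le\tfrac14\max_{|u-x|\le r}\EE g_u+2(r/\eta)^s\,\one_{\{|x-y|<r\}} .
\end{align*}
Multiply by $2^{|x-y|/r}$. The finite number
$T:=\max_{x\in\Lambda}2^{|x-y|/r}\,\EE g_x$ then satisfies
$T\le T/2+4(r/\eta)^s$. This proves the theorem with $C=8(r/\eta)^s$ and
$\mu=(\log2)/r$. \qed

\section{Proof of theorem \ref{th-two} (two-cube estimate)}

The point is that the energies at which a cube is singular form a set with few
endpoints, and that only the endpoints have to be tested against the other
cube. It suffices to consider large $n$. Put $N:=(2n+1)^d$.

Since $E_0$ is a spectral edge, we can choose $E_1\in I\setminus\Sigma$. By
lemma~\ref{lem-spec}, $|a(l,E_1)|>|b(l,E_1)|$ for all $l$. In particular
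$a(\cdot,E_1)$ has constant sign. By compactness there is $\eta_1>0$ such that
$m_v(E_1)\ge\eta_1$ for all $v$ and all values of the lengths. Put
$\theta_1:=B/(B+\eta_1)$, and fix $\gamma\in(0,\mu/3]$ with
$\ee^\gamma\theta_1<1$.

\paragraph{One energy.}
If $\Lambda=\Lambda_n(x)$ is singular at $E$ and $A_\Lambda(E)$ is invertible,
then $|G_\Lambda(x,u;E)|\ge N^{-1/2}\ee^{-\gamma n}$ for some $u$ with
$|u-x|=n$. By theorem~\ref{th-fm} and Markov's inequality,
\begin{equation}\label{eq-fixed}
\PP\{\Lambda_n(x)\text{ is singular at }E\}\le CN^2\ee^{-\mu n/2}
\qquad\text{for each }E\in I .
\end{equation}

\paragraph{Counting the endpoints.}
Let $D(E):=\det A_\Lambda(E)$, and let $D_u(E)$ be the $(x,u)$ entry of the
adjugate matrix, so that $G_\Lambda(x,u;E)=D_u(E)/D(E)$. The function
\[
\Phi_x(E):=D(E)^2-\ee^{2\gamma n}\sum_{|u-x|=n}D_u(E)^2
\]
is holomorphic near $U$ and real on $I$. The cube is singular at $E\in I$
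exactly when $\Phi_x(E)\le0$. The rows of $A_\Lambda(E)$ have bounded
$\ell^1$-norms for $E\in U$, so $|\Phi_x|\le C_2^N$ on $U$.

At the energy $E_1$, lemma~\ref{lem-max} with $r=n$ gives
$|D(E_1)|\ge\eta_1^N$ and $|G_\Lambda(x,u;E_1)|\le\theta_1^n/\eta_1$ for
$|u-x|=n$. Therefore, for large $n$,
\[
\Phi_x(E_1)\ge\eta_1^{2N}\Big(1-N\eta_1^{-2}(\ee^\gamma\theta_1)^{2n}\Big)
\ge\tfrac12\,\eta_1^{2N}.
\]
The closed disc of radius $2\varepsilon_0$ about $E_1$ contains $I$, and the
concentric disc of radius $4\varepsilon_0$ lies in $U$. By Jensen's formula,
the number of zeros of $\Phi_x$ in $I$ is at most
\[
\log_2\frac{\max_U|\Phi_x|}{\Phi_x(E_1)}\le C_3N ,
\]
for all values of the lengths. Let $Z_x$ consist of these zeros and the point
$\min I$.

\paragraph{Two cubes.}
Suppose that $\{E\in I:\Phi_x(E)\le0,\ \Phi_y(E)\le0\}$ is not empty, and let
$E$ be its smallest element. Then $E\in Z_x\cup Z_y$, since otherwise both
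functions would be negative slightly to the left of $E$ as well. So either
$\Lambda_n(y)$ is singular at a point of $Z_x$, or $\Lambda_n(x)$ is singular
at a point of $Z_y$. (All these events are measurable, being projections of
compact sets.)

As $|x-y|\ge2n+2$, no edge touches both cubes. Condition on the lengths of the
edges touching one cube. Its set $Z$ is then a fixed set of at most $C_3N+1$
energies, and \eqref{eq-fixed} applies to the other cube at each of them. The
probability in question is thus at most
\[
2(C_3N+1)\,CN^2\ee^{-\mu n/2}\le C'\ee^{-\gamma n}.
\]
This proves theorem~\ref{th-two} and completes the proof of
theorem~\ref{th1}. \qed

\end{document}
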